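\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\ul}[1]{{\underline{#1}}}
\newcommand{\ol}[1]{{\overline{#1}}}
\newcommand{\lSm}{\mathbf{lSm}}
\newcommand{\SmlSm}{\mathbf{SmlSm}}
\newcommand{\Prop}{\mathbf{Prop}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\PSh}{\mathbf{PSh}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\DMe}{\mathbf{DM}^{\mathrm{eff}}}
\newcommand{\lDM}{\mathbf{logDM}^{\mathrm{eff}}}
\newcommand{\ket}{\text{\rm k\'et}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\sNis}{\mathrm{sNis}}
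\newcommand{\dNis}{\mathrm{dNis}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ltr}{\mathrm{ltr}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\pH}{{}^p\!H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\colim}{\varinjlim}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
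\newtheorem{defn}[lemma]{Definition}
\newtheorem{constr}[lemma]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{claim}[lemma]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{Cycles and dual complexes for logarithmic motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper computes the morphisms of effective logarithmic motives over a field of characteristic zero. For arbitrary smooth varieties $X$ and $Y$, we prove that the rational groups $\Hom(M(X)[n],M(Y))$ are filtered colimits of higher Chow groups, indexed by cohomology classes of dual complexes at infinity. These groups and Voevodsky's together determine the integral ones. We derive a spectral sequence that expresses logarithmic motivic homology through birational motives. As an application, we show that the log motives of affine spaces contain all the rational $K$-theory of the base field, and that $M(\A^N)$ has nonzero homology for the homotopy $t$-structure in each degree from $0$ to $N-2$.
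\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Voevodsky's category $\DMe(k)$ is defined by generators and relations, and it is useful because its morphisms can nevertheless be computed. They are hypercohomology groups of the Suslin complex \cite{Voe00}, and the duality theorem of Friedlander and Voevodsky \cite{FV} turns them into algebraic cycles. If $X$ is smooth of pure dimension $d$ and $Y$ is smooth and proper, then
\begin{equation}\label{eq:FV}
\Hom_{\DMe(k)}(M(X)[n],M(Y))\cong \CH_d(X\times Y,n),
\end{equation}
where the right-hand side is Bloch's higher Chow group. In characteristic zero the proper varieties generate $\DMe(k)$, so this formula covers a set of generators.

Binda, Park and {\O}stv{\ae}r \cite{BPO} constructed a larger category $\lDM(k)$, in which the log scheme $\bcube=(\P^1,\infty)$ is contractible and the affine line is not. Binda and Merici \cite{BM} proved connectivity and purity theorems for it and obtained its homotopy $t$-structure. The formal properties of the theory are now well understood. The fullness conjecture of \cite{BM} was proved by Merici \cite{Mer} and Chen \cite{Chen}, logarithmic Suslin rigidity is established in \cite{Chen}, and Park \cite{Par2} has identified logarithmic motivic spectra with the motivic spectra of Annala, Hoyois and Iwasa.

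Much less is known about the morphisms. If $Y$ is proper, the maps from $M(X)[n]$ to $M(Y)$ are the same as in Voevodsky's category \cite[Thm.~8.2.11]{BPO}. But the proper objects generate only a copy of $\DMe(k)$, and everything new in $\lDM(k)$ comes from open varieties. To our knowledge, no analogue of \eqref{eq:FV} has been available for them, even for $X=\Spec k$ and $Y=\A^1$.
\medskip

In this paper we prove such a formula for all smooth $X$ and $Y$. From now on $k$ has characteristic zero and the coefficients are rational. Besides cycles, the answer involves one topological ingredient. For a closed immersion $T'\subset T$ and a scheme $U$ with compactification $\ol U$, put
\[
H^i(T,T')_0=H^i_h(T,T';\Q),\qquad H^i_c(U)_0=H^i(\ol U,\ol U\setminus U)_0,
\]
using the $h$-topology. Over $\CC$ these groups are the weight zero parts of singular cohomology. If $\ol U$ is smooth and connected with strict normal crossing boundary, then $H^i_c(U)_0$ is the reduced cohomology in degree $i-1$ of the dual complex of the boundary. See \cite{Ber}, \cite{Pay} and \cite{MoV} for these groups and their description by Berkovich spaces.

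Choose a compactification $\ol Y$ of $Y$. For $W$ proper over $X\times\ol Y$, let $\partial W$ be the preimage of $\ol Y\setminus Y$. Let $\sI(X,Y)$ be the category of pairs $(W_\bullet,\gamma)$, where $W_\bullet$ is a bounded complex of proper $X\times \ol Y$-schemes and $\gamma\in H^0(W_\bullet,\partial W_\bullet)_0$. Its morphisms are the homotopy classes of chain maps compatible with the classes $\gamma$.

\begin{thm}[see Theorem \ref{thm:main}]\label{intro:main}
Let $X$ and $Y$ be smooth over $k$, with $X$ of pure dimension $d$. The category $\sI(X,Y)$ is filtered, and for every $n\in\Z$ there is a canonical isomorphism
\[
\Hom_{\lDM(k)}(M(X)[n],M(Y))\cong\colim_{(W_\bullet,\gamma)\in\sI(X,Y)}\CH_d(W_\bullet,n).
\]
\end{thm}

For example, a single scheme $W$, a class in $H^i(W,\partial W)_0$ and a cycle in $\CH_d(W,n+i)$ define a morphism $M(X)[n]\to M(Y)$. If $Y$ is proper, the pair $(X\times Y,1)$ computes the colimit and we recover \eqref{eq:FV}. By the Gysin triangle \cite[Thm.~7.5.4]{BPO}, the motives of smooth schemes with trivial log structure generate $\lDM(k)$. Thus all morphisms between a set of generators are expressed by $\A^1$-invariant theories, although the category is not $\A^1$-invariant. The integral groups are determined by the rational ones and by Voevodsky's (Proposition \ref{prop:integral}). We do not treat positive characteristic, and we do not describe composition in terms of cycles.

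The first half of the proof is a one-step formula for the motivic localization.

\begin{thm}[see Theorem \ref{thm:suslin}]\label{intro:suslin}
The complex $\RHom(M(X),M(Y))$ is the total complex of the simplicial object
\[
[r]\longmapsto\colim_P R\Gamma_\Nis(P,\Q_\tr(Y)),
\]
where $P$ runs over the smooth compactifications of $X\times\Delta^r$ over $X$. The Nisnevich topology may be replaced by the $h$-topology.
\end{thm}

The idea of inverting admissible blow-ups to make $\bcube$ an interval comes from \cite[\S6]{BPO}. Related singular functors appear in \cite{Par1} and, for motives with modulus, in \cite{KMSY}. The passage to the $h$-topology uses the $t$-structure of \cite{BM}. The second half of the proof starts from the observation that the formula evaluates $Y$ only on proper $X$-schemes. Using Riemann--Zariski spaces, we replace $Y$ by a filtered colimit of complexes of proper $X$-schemes. We then show that for these the compactification of the simplices can be dropped, and we conclude with a relative form of \eqref{eq:FV}.
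\medskip

We give two applications to the groups $H_n^{\log}(Y)=\Hom(\Q[n],M(Y))$, which are the sections over $k$ of the homology sheaves of $M(Y)$. The first one computes them from birational motives in the sense of Kahn and Sujatha \cite{KS}.

\begin{thm}[see Theorem \ref{thm:niveau}]
For each point $y\in Y$ there is a birational motive $\sB_y\in\DMe(k(y))$, whose cohomology on a smooth $k(y)$-variety is the group $H^*_c(-)_0$ of any smooth birational model proper over $Y$. There is a convergent spectral sequence
\[
E^1_{p,q}=\bigoplus_{y\in Y_{(p)}}H^{p-q}(k(y),\sB_y(p))\Longrightarrow H^{\log}_{p+q}(Y).
\]
\end{thm}

That the topology of Berkovich spaces is motivic was shown by Vezzani \cite{Vez} in the rigid analytic setting. The second application combines Theorem \ref{intro:main} with Artin vanishing and the theory of weights.

\begin{thm}[see Theorem \ref{thm:affine} and Corollary \ref{cor:affinespace}]\label{intro:affine}
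Let $F/k$ be a finitely generated extension of transcendence degree $m$. For every $N>m$ and every $n$ there is an injection
\[
H^{m-n}(F,\Q(m))\hookrightarrow H_n^{\log}(\A^N).
\]
In particular $H_n^{\log}(\A^N)\neq0$ for $0\le n\le N-2$.
\end{thm}

So $M(\A^N)$ lies outside the heart of the homotopy $t$-structure for $N\geq3$. Showing that the range $n\le N-2$ is optimal would prove the Beilinson--Soul\'e vanishing conjecture for $k$.

\subsection*{Notations and recollections on log motives}

Schemes are separated and of finite type over $k$, apart from limits of such schemes and spectra of rings. Presheaves take values in $\Q$-vector spaces, except in \S\ref{ssec:integral}. Complexes may be unbounded, and $\Tot$ is the direct sum total complex. We use Nagata's and Hironaka's theorems freely.

Let $\lSm$ be the category of log smooth fs log schemes over $k$ with Zariski log structure, and $\SmlSm$ the subcategory of those $W$ whose underlying scheme $\ul W$ is smooth. The open subset where the log structure is trivial is $W^\circ$. For $W\in\lSm$, the scheme $\ul W$ is normal and $\sM_W$ is the sheaf of functions invertible on $W^\circ$. Hence morphisms in $\lSm$ are the morphisms of schemes that preserve these open subsets. Smooth schemes carry the trivial log structure. An \emph{admissible modification} is a proper morphism $W'\to W$ in $\lSm$ inducing an isomorphism $W'^\circ\cong W^\circ$.

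An elementary finite correspondence from $W^\circ$ to $Y^\circ$ is a \emph{log correspondence} from $W$ to $Y$ if its closure in $\ul W\times\ul Y$ is finite over $\ul W$, and the normalization of this closure, with the log structure pulled back from $W$, maps to $Y$ as a log scheme. Log correspondences span $\Q_\ltr(Y)(W)\subset\Cor(W^\circ,Y^\circ)_\Q$. The category $\lDM(k)$ is the quotient of the derived category of presheaves with log transfers by the localizing subcategory generated by the complexes that are acyclic for the dividing Nisnevich topology and the cones of $\Q_\ltr(Y\times\bcube)\to\Q_\ltr(Y)$. \emph{Fibrant} means $(\dNis,\bcube)$-fibrant. For $E$ fibrant we have $\RHom(M(X),E)=E(X)$. We use the following results.
\begin{enumerate}
\item[(L1)] Admissible modifications induce isomorphisms of motives \cite[Thm.~7.6.7]{BPO}.
\item[(L2)] The blow-up square of a smooth scheme along a smooth centre induces a homotopy cartesian square of motives \cite[Thm.~7.3.3]{BPO}.
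\item[(L3)] The standard $t$-structure on complexes of sheaves restricts to $\lDM(k)$ \cite[Thm.~5.7]{BM}. In particular the localization functor preserves connective objects, and the homology sheaves $\sH_n$ commute with sums and detect the zero motive.
\end{enumerate}

\subsection*{Notations and recollections on $h$-sheaves}

Let $\D_h(S)$ be the derived category of $h$-sheaves on $S$-schemes, and $\Q_h(T)$ the free sheaf on $T$. For $q\colon S'\to S$, the restriction $q^*$ has an exact left adjoint $q_\sharp$. For a ring $A$ over $S$ we put $R\Gamma_h(A,K)=\colim R\Gamma_h(T,K)$, the colimit being over all factorizations $\Spec A\to T\to S$. An \emph{aic valuation ring} is a valuation ring with algebraically closed fraction field.
\begin{enumerate}
\item[(H1)] Every $h$-cover is refined by a Zariski cover of a proper surjection. For a sheaf $F$ we have $H^i_h(T,F)=0$ if $i>\dim T$, so $R\Gamma_h(T,-)$ commutes with sums. For $T$ smooth, $R\Gamma_h(T,\Q)=\Q^{\pi_0(T)}$. See \cite[\S3]{Voe96}.
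\item[(H2)] For $U$ and $Y$ smooth, $\Hom(\Q_h(U),\Q_h(Y))=\Cor(U,Y)_\Q$, compatibly with composition \cite[\S4.2]{SV}. So every $h$-sheaf has transfers on smooth schemes.
\item[(H3)] The aic valuation rings $R$ over $S$ form a conservative family of points \cite{GK}, with stalks $K(R)=R\Gamma_h(R,K)$. We have $\Q_h(T)(R)=\Q[T(R)]$. Hence $\Q_h(T/G)=\Q_h(T)_G$ for a quotient by a finite group. Likewise, for any ring $A$, a functor from $A$-algebras to $\D^{\ge a}(\Q)$ that commutes with filtered colimits, satisfies $h$-descent and vanishes on aic valuation rings is zero \cite[\S\S2--3]{BhM}.
\item[(H4)] Rational motives $\DM(S)$ have the six operations and satisfy continuity and $h$-descent \cite[\S\S14--16]{CD}. By descent there is a contravariant functor
\[
\fh\colon\D_h(S)\to\DM(S),\qquad \fh(\Q_h(T))=\fh(T)=p_*\Q_T\quad\text{for }p\colon T\to S,
\]
which inverts $\A^1$-equivalences. If $S$ is the spectrum of a field of characteristic zero, the $\A^1$-localization of $\D_h(S)$ is $\DMe(S)$ and $\fh(T)$ is the dual of $M(T)$. In that case $\fh$ is fully faithful on geometric motives, by duality \cite[\S4]{Voe00} and cancellation \cite{Voe10}.
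\end{enumerate}

\section{Preliminaries on Kummer covers and modifications}

The transpose of a ramified Kummer cover is not a log correspondence \cite[Rmk.~8.4.2]{BPO}. For this reason we have to extract roots along the boundary, as well as blow it up. This section prepares both operations.

\subsection{Kummer \'etale cohomology}

Let $W^h$ be a henselization of $W\in\lSm$. Its Kummer \'etale cohomology is the continuous cohomology of its log fundamental group with coefficients in the stalk (see \cite{Ill}). Our coefficients are rational, so for a presheaf $C$ this reads
\begin{equation}\label{eq:ketstalk}
R\Gamma_\ket(W^h,C)=\colim_{W'}C(W')^{\Gal(W'/W^h)},
\end{equation}
where $W'$ runs over the connected finite Kummer \'etale Galois covers. It follows that $H^i_\ket(W,-)=0$ for $i>\dim W$. Consequently hypercohomology spectral sequences converge, $R\Gamma_\ket(W,-)$ commutes with sums, and \eqref{eq:ketstalk} holds for complexes.

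The argument for case (a) below is the one used in \cite{Chen} to compare the dividing \'etale and log \'etale topologies.

\begin{lemma}\label{lem:kummer}
Let $E$ be a complex of presheaves on $\lSm$. Assume that either
\begin{enumerate}
\item[(a)] $E$ is a fibrant complex with log transfers, or
\item[(b)] $E(W)=F(\ul W)$ on $\SmlSm$, for a complex $F$ of presheaves with transfers.
\end{enumerate}
Then $R\Gamma_\sNis(W,E)\simeq R\Gamma_\ket(W,E)$ for all $W\in\SmlSm$.
\end{lemma}

\begin{proof}
In \eqref{eq:ketstalk}, a cofinal family of covers is obtained by a strict Galois cover followed by extracting $e$-th roots of the equations of the boundary components. After spreading out, it suffices to show $E(W)\simeq E(W')^G$ for two kinds of covers $q\colon W'\to W$. The first is a strict finite \'etale Galois cover with group $G$. The second is $W'=W[t^{1/e}]$, where $t$ is an equation of a boundary component $D$ and $G=\mu_e$ is constant on $W$.

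Whenever the transpose $q^t$ acts on $E$, the assertion follows from $q\circ q^t=|G|$ and $q^t\circ q=\sum_{g\in G}g$. This settles (b), and also (a) for the first kind of cover. For the second kind it applies over $W\setminus D$, so it remains to treat sections with support in $D$.

Give $D$ the log structure defined by the other components. After shrinking $W$, \'etale coordinates provide a common strict Nisnevich neighbourhood of $D$ in $W$ and in $D\times(\P^1,0)$, compatible with $t$. By excision, the sections with support form the homotopy fibre of
\[
E(D\times(\P^1,0))\to E(D\times(\P^1\setminus0)).
\]
The same holds for $W'$, and $q$ becomes the $e$-th power map of $\P^1$. The first term is $E(D)$ by $\bcube$-invariance, with $q$ and $G$ acting trivially. On the second term $q$ is finite and strict, so its transpose is a log correspondence. Thus the assertion holds for both terms.
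\end{proof}

\subsection{Modified covers}

We use flattening in the following form \cite[Cor.~5.7.10]{RG}. If $V\to T$ is quasi-finite over a dense open $U\subset T$, there is a blow-up $T_1\to T$, trivial over $U$, such that the closure of $V_U$ in $V\times_TT_1$ is quasi-finite over $T_1$.

\begin{lemma}\label{lem:flat}
Let $W'\to W$ be Kummer \'etale and $W''\to W'$ an admissible modification. There is an admissible modification $W_1\to W$ with $W_1\in\SmlSm$ such that $W'\times_WW_1\to W'$ factors through $W''$.
\end{lemma}

\begin{proof}
Choose $W_1$ so that the closure of $W'^\circ$ in $\ul W''\times_{\ul W}\ul W_1$ is quasi-finite over $\ul W_1$. This closure is then finite and birational over the closure of $W'^\circ$ in $\ul W'\times_{\ul W}\ul W_1$. The fs fibre product $W'\times_WW_1$ is normal and contains $W'^\circ$ as a dense open, so its map to the second closure lifts to the first.
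\end{proof}

\begin{defn}
A \emph{modified cover} of $W\in\lSm$ is a composite $W_2\to W_1\to W$ of a Kummer \'etale surjection and an admissible modification. A presheaf with log transfers is \emph{negligible} if each of its sections vanishes on a modified cover.
\end{defn}

By Lemma \ref{lem:flat}, a composite of modified covers is refined by a modified cover. Strict Nisnevich covers and log modifications are modified covers. Hence a presheaf with log transfers whose $\dNis$-sheafification is zero is negligible.

\begin{lemma}\label{lem:newton}
If $Y'\to Y$ is an admissible modification, then $\Q_\ltr(Y')\to\Q_\ltr(Y)$ is injective with negligible cokernel.
\end{lemma}

\begin{proof}
Both are subpresheaves of $W\mapsto\Cor(W^\circ,Y^\circ)_\Q$. Take an elementary log correspondence from $W$ to $Y$. We may replace $W$ by modified covers, and treat the components of the pulled back correspondence one at a time. Its closure in $\ul W\times\ul Y'$ is proper over $\ul W$, and by flattening we may assume that it is finite. Let $p\colon V\to\ul W$ be its normalization. Working Nisnevich locally on $W$, we may assume that $V$ maps to an open subset of $Y'$ with a finitely generated chart. The generators pull back to functions on $V$ that are invertible over $W^\circ$.

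We show that such a function $m$ becomes a unit times a section of $\sM_W$ after a modified cover. We argue by induction on the degree $e$ of $p$. If $V$ splits into several components at some stage, the induction hypothesis applies to each, so we may assume that this never happens. Let $T^e+a_1T^{e-1}+\dots+a_e$ be the characteristic polynomial of $m$. The ideal generated by the $a_i^{e!/i}$ is trivial on $W^\circ$, because $a_e$ is invertible there. After blowing it up, localizing and extracting a root, it is generated by $\mu^{e!}$ with $\mu\in\sM_W$. By normality the functions $a_i/\mu^i$ are regular, and they generate the unit ideal. They are the coefficients of the characteristic polynomial of $m/\mu$. Hence $m/\mu$ is regular on $V$, and it is nonzero at some point of each fibre of $p$. On a Nisnevich neighbourhood of a given $w\in W$, the scheme $V$ splits into components having one point each over $w$. So we may assume that $p^{-1}(w)$ is a point, and then $m/\mu$ is a unit over a neighbourhood of $w$. This completes the induction.

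After one more modification, $W\in\SmlSm$. By going down, each boundary component through $p(v)$ is dominated by a prime divisor through $v$. Thus the pulled back log structure $p^*\sM_W$ injects into $\sO_V$. We have shown that $\sM_{Y'}$ maps into its image, so $V\to Y'$ is a morphism of log schemes.
\end{proof}

\section{The Suslin complex of a logarithmic motive}

Fix $X\in\SmlSm$. Let $U$ be a smooth $k$-scheme with a morphism to $\ul X$. A \emph{log compactification} of $U$ is an object $W\in\SmlSm$, with $\ul W$ proper over $\ul X$, together with an $\ul X$-isomorphism $W^\circ\cong U$. Log compactifications form a cofiltered system whose transition maps are admissible modifications. Given $U'\to U$ and a log compactification of $U$, some log compactification of $U'$ maps to it. So for a complex $G$ of presheaves on $\SmlSm$,
\[
\ol G(U)=\colim_{W^\circ=U}G(W)
\]
is a complex of presheaves in $U$, and $G\mapsto\ol G$ is exact. This section is devoted to the following formula.

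\begin{thm}\label{thm:suslin}
For every smooth scheme $Y$ there are canonical quasi-isomorphisms
\begin{align*}
\RHom(M(X),M(Y))&\simeq\Tot\colim_{W^\circ=X^\circ\times\Delta^\bullet}R\Gamma_\Nis(\ul W,\Q_\tr(Y))\\
&\simeq\Tot\colim_{W^\circ=X^\circ\times\Delta^\bullet}R\Gamma_h(\ul W,\Q_h(Y)).
\end{align*}
\end{thm}

We first compute the localization of an arbitrary complex.

\begin{constr}
For a complex $C$ of presheaves on $\lSm$, let $C\to C_\ket$ be a functorial fibrant replacement in the injective Kummer \'etale local model structure. It is a monomorphism, and $C_\ket(W)$ computes $R\Gamma_\ket(W,C)$. Put
\[
T_X(C)=\Tot\ol{C_\ket}(X^\circ\times\Delta^\bullet).
\]
This is a triangulated functor which commutes with sums.
\end{constr}

\begin{lemma}\label{lem:negligible}
If $C$ is a complex with log transfers whose homology presheaves are negligible, then $T_X(C)$ is acyclic.
\end{lemma}

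\begin{proof}
The cohomological dimension of a log compactification $W$ of $U$ is at most $\dim U$. So it suffices to show $\colim_WH^i_\ket(W,C)=0$ for a negligible presheaf $C$. By Verdier's hypercovering theorem, a class is represented by a cocycle $s\in C(V_i)$ on a Kummer \'etale hypercovering $V_\bullet\to W$. Let $V''\to V'\to V_i$ be a modified cover that kills $s$. By Lemma \ref{lem:flat} there is a log compactification $W_1\to W$ such that $V_i\times_WW_1\to V_i$ factors through $V'$. Then $s$ is locally zero on $V_i\times_WW_1$, so the class vanishes on $W_1$.
\end{proof}

\begin{prop}\label{prop:T}
For every complex $C$ of presheaves with log transfers there is a natural quasi-isomorphism $\RHom_{\lDM(k)}(M(X),C)\simeq T_X(C)$.
\end{prop}

\begin{proof}
Let $C\to E$ be a fibrant replacement. By Lemma \ref{lem:kummer}(a) and (L1),
\[
\ol{E_\ket}(X^\circ\times\Delta^r)\simeq E(X\times\bcube^r)\simeq E(X).
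\]
Hence $E(X)\to T_X(E)$ is a quasi-isomorphism. It remains to show that $T_X$ kills the generators of the kernel of the localization. For the $\dNis$-acyclic complexes this is Lemma \ref{lem:negligible}. Write $T_X(Y)=T_X(\Q_\ltr(Y))$ for $Y\in\lSm$. We must prove that $T_X(Y\times\bcube)\to T_X(Y)$ is a quasi-isomorphism.

Let $\Q[\bcube]$ be the free presheaf on $\bcube$, without transfers. Tensoring with it preserves monomorphisms and local equivalences. So the product map extends to
\[
\Q_\ltr(Y)_\ket\otimes\Q[\bcube]\to\Q_\ltr(Y\times\bcube)_\ket .
\]
A function on $U$ extends to a morphism from some log compactification to $\bcube$, that is, $\ol{\Q[\bcube]}=\Q[\A^1]$. Applying $G\mapsto\ol G$, we get an $\A^1$-homotopy between the maps induced by the sections $i_0,i_1\colon Y\to Y\times\bcube$. By the prism decomposition \cite[Lemma~2.18]{MVW}, these sections induce the same map on the homology of $T_X$. This holds for every $Y$.

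Let $B\to\bcube^2$ be an admissible modification on which the multiplication of $\A^1$ extends to $\mu\colon B\to\bcube$. By Lemmas \ref{lem:newton} and \ref{lem:negligible}, $T_X(Y\times B)\simeq T_X(Y\times\bcube^2)$. The two sections $\bcube\to\bcube^2$ lift to $B$, since $\ul\bcube$ is a smooth curve. By the previous paragraph, applied to $Y\times\bcube$, the two lifts $Y\times\bcube\to Y\times B$ induce the same map on homology. Their composites with $\mu$ are the identity and the map $Y\times\bcube\to Y\xrightarrow{i_0}Y\times\bcube$. This gives the result.
\end{proof}

For a complex $F$ of presheaves with transfers on smooth schemes, define $M(F)\in\lDM(k)$ by derived left Kan extension of $\Q_\tr(Y)\mapsto\Q_\ltr(Y)$. The functor $M$ is triangulated and commutes with sums. For $W\in\SmlSm$ and $Y$ smooth we have $\Q_\ltr(Y)(W)=\Q_\tr(Y)(\ul W)$. So the Kan extension of a projective resolution of $F$ satisfies Lemma \ref{lem:kummer}(b), and Proposition \ref{prop:T} gives
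\begin{equation}\label{eq:MF}
\RHom(M(X),M(F))\simeq\Tot\colim_{W^\circ=X^\circ\times\Delta^\bullet}R\Gamma_\Nis(\ul W,F).
\end{equation}
As $X$ is arbitrary, $M$ inverts Nisnevich local equivalences.

Let $\sN$ be the class of presheaves with transfers $N$ such that each section of $N$ on a smooth connected $U$ vanishes on some smooth alteration of $U$. It is closed under subobjects, quotients and sums. The next proof follows Voevodsky's argument \cite[13.19--13.25]{MVW}, with the $t$-structure of Binda and Merici in place of his.

\begin{prop}\label{prop:N}
We have $M(N)=0$ for all $N\in\sN$.
\end{prop}

\begin{proof}
For a composite $p\colon\tilde U\to U$ of blow-ups of smooth schemes along smooth nowhere dense centres, let $N_p$ be the cokernel of $\Q_\tr(\tilde U)\to\Q_\tr(U)$. It lies in $\sN$. Indeed, after an alteration of its source, a correspondence to $U$ becomes a sum of morphisms that lift to $\tilde U$.

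Every $N\in\sN$ is a quotient of a sum of presheaves $N_p$. To see this, suppose that $s\in N(U)$ vanishes on an alteration $f\colon U'\to U$ of degree $e$. By flattening, for a suitable $p$ the transpose of $f$ extends to a finite correspondence $\alpha$ from $\tilde U$ to $U'$. We have $f\circ\alpha=e\cdot p$, so $p^*s=0$.

Suppose that $p$ is a single blow-up, with centre $Z$ and exceptional divisor $E$. The sequence of presheaves
\[
0\to\Q_\tr(E)\to\Q_\tr(\tilde U)\oplus\Q_\tr(Z)\to\Q_\tr(U)
\]
is exact. The cokernel of its last map is locally isomorphic to $N_p$, since $E\to Z$ has local sections. So $M(N_p)=0$ by (L2).

By (L3), $M(N)$ has no homology in negative degrees. Assume inductively that $\sH_iM(N)=0$ for all $i<n$ and all $N\in\sN$. Then $\sH_nM(-)$ is right exact on $\sN$ and commutes with sums. It vanishes on $N_p$ for a single blow-up. The exact sequences $N_{p'}\to N_{pp'}\to N_p\to0$ show that it vanishes on every $N_p$, and hence on $\sN$. So all homology sheaves of $M(N)$ are zero.
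\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suslin}]
The first quasi-isomorphism is \eqref{eq:MF} for $F=\Q_\tr(Y)$. Let $I$ be an injective resolution of the $h$-sheaf $\Q_h(Y)$. By (H2), restriction to smooth schemes gives a map $\Q_\tr(Y)\to I$ of complexes with transfers. The homology presheaves of its cone are $h$-locally zero, so by (H1) their Nisnevich sheafifications lie in $\sN$. The cone is the colimit of its bounded truncations. Hence $M(Y)\simeq M(I)$ by Proposition \ref{prop:N}, and we apply \eqref{eq:MF} to $I$.
\end{proof}

\section{Approximation and duality for proper families}

The results of this section concern only $h$-sheaves. Let $S$ be a $k$-scheme and $\Prop_S$ the category of proper $S$-schemes. There is an adjunction
\[
\iota_!\colon\D(\PSh(\Prop_S))\rightleftarrows\D_h(S)\colon\iota^*,
\]
where $\iota_!$ sends the free presheaf on $W$ to $\Q_h(W)$, and $(\iota^*K)(P)=R\Gamma_h(P,K)$. Both functors commute with sums, by (H1).

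\begin{prop}\label{prop:approx}
Let $q\colon S'\to S$ be proper and $K\in\D_h(S')$. For all $P\in\Prop_S$, the counit induces a quasi-isomorphism
\[
R\Gamma_h(P,q_\sharp\iota_!\iota^*K)\to R\Gamma_h(P,q_\sharp K).
\]
\end{prop}

\begin{proof}
Let $x\colon\Spec\Omega\to S$ be a geometric point. For a complex $G$ on $\Prop_S$, put $G_x=\colim G(P)$, the filtered colimit over all factorizations $\Spec\Omega\to P\to S$ with $P$ proper over $S$. If $x$ is the generic point of an aic valuation ring $R$ over $S$, the valuative criterion gives $(\iota_!G)(R)=G_x$. Since $\iota^*C$ is a retract of $\iota^*\iota_!\iota^*C$, we deduce that for $C\in\D_h(S)$
\begin{equation}\label{eq:detect}
(\iota^*C)_x=0\text{ for all }x\quad\Longrightarrow\quad\iota^*C=0.
\end{equation}
It is enough to consider fields $\Omega$ of finite transcendence degree over $k$, as the others are filtered unions of these.

In the colimit defining $G_x$, the integral $P$ dominated by $\Spec\Omega$ are cofinal. Their limit is the Riemann--Zariski space $\mathfrak R_x$ of valuation rings of $\Omega$ with a centre on $S$, and its local rings are these valuation rings. The dimensions of the $P$ are bounded, and Zariski cohomology commutes with the limit. So $(\iota^*C)_x$ is the hypercohomology of $\mathfrak R_x$ with coefficients in a complex whose stalk at $R$ is $C(R)$, and this hypercohomology commutes with sums. We obtain, for $C'\in\D_h(S')$,
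\begin{equation}\label{eq:stalks}
(\iota^*\Q)_x=\Q,\qquad(\iota^*q_\sharp C')_x=\bigoplus_{x'\mapsto x}(\iota^*C')_{x'},
\end{equation}
where $x'$ runs over the lifts of $x$ to $S'(\Omega)$. The first formula holds because $\mathfrak R_x$ is irreducible. For the second, each $x'$ extends uniquely to each $R\in\mathfrak R_x$. Thus $\mathfrak R_{x'}=\mathfrak R_x$ and $(q_\sharp C')(R)=\bigoplus_{x'}C'(R,x')$.

Apply \eqref{eq:stalks} to a proper morphism $W\to S'$. It shows that the unit $G\to\iota^*\iota_!G$ is an isomorphism at every geometric point of $S'$ when $G$ is representable, and hence for all $G$. Therefore the cone $C'$ of $\iota_!\iota^*K\to K$ satisfies $(\iota^*C')_{x'}=0$ for all $x'$. By \eqref{eq:stalks} and \eqref{eq:detect}, $\iota^*q_\sharp C'=0$.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $W\in\Prop_S$, and let $Z\subset S$ be closed with open complement $j\colon U\to S$. There is a distinguished triangle $\Q_h(W_Z)\to\Q_h(W)\to Rj_*j^*\Q_h(W)$.
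\end{lemma}

\begin{proof}
We check this at an aic valuation ring $R$ with fraction field $\Omega$. If the generic point maps to $Z$, the first two stalks agree and the third is zero. Otherwise the first stalk is zero, and the preimage of $U$ is the spectrum of a valuation ring of $\Omega$. The last two stalks are then both $\Q[W(\Omega)]$, since $W$ is proper.
\end{proof}

The next result lets us forget the compactifications of the simplices. Its proof uses the local structure of relative Riemann--Zariski spaces \cite{Tem} and an excision argument in the style of \cite{BhM}.

\begin{prop}\label{prop:boundary}
Let $U$ be a smooth $k$-scheme over $S$, and $G$ a complex of presheaves on $\Prop_S$. Then
\[
\colim_PR\Gamma_h(P,\iota_!G)\simeq R\Gamma_h(U,\iota_!G),
\]
where $P$ runs over the reduced proper $S$-schemes containing $U$ as a dense open.
\end{prop}

\begin{proof}
We may assume that $U$ is connected and $\iota_!G=\Q_h(W)$. Fix a compactification $P_0$ whose boundary $Z$ is a Cartier divisor, and put $F=\Q_h(W\times_SZ)\in\D_h(P_0)$. By Lemma \ref{lem:loc} we must show that $\colim_PR\Gamma_h(P,F)=0$. By Zariski descent and passage to the limit, it suffices to prove $R\Gamma_h(A,F)=0$ for each local ring $A$ of $\varprojlim P$. Let $t\in A$ be an equation of $Z$. We may assume that $t$ is not a unit. For an aic valuation ring $R$ over $A$, note that
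\begin{equation}\label{eq:FR}
F(R)=0\quad\text{if }t\neq0\text{ in }R.
\end{equation}

The ring $A$ is a local domain. Each finitely generated ideal of $A$ containing a power of $t$ is principal, since it can be blown up in the system of compactifications. Put $\fp=\bigcap_nt^nA$. An element $a\notin t^nA$ must generate the ideal $(a,t^n)$. So the elements outside $\fp$ are exactly the divisors of powers of $t$, and of any two of them one divides the other. Thus $\fp$ is prime and $V=A/\fp$ is a valuation ring in which $t\ne0$.

We claim that $R\Gamma_h(B,F)\to R\Gamma_h(B/\fp B,F)$ is a quasi-isomorphism for every $A$-algebra $B$. By (H3) we may take $B=R$ to be an aic valuation ring. If $t=0$ in $R$, then $\fp R=0$. If $t$ is a unit in $R$, both sides vanish. Otherwise $\fp R$ lies in the prime ideal $\bigcap_nt^nR$, which does not contain $t$. Then $(R/\fp R)_{\mathrm{red}}$ is an aic valuation ring in which $t\neq0$, and both sides vanish by \eqref{eq:FR}.

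It remains to show $R\Gamma_h(V,F)=0$. Let $\tilde V$ be the integral closure of $V$ in an algebraic closure of its fraction field. Apply the formula for quotients in (H3) to the finitely generated Galois stable subrings of $\tilde V$. In the limit it shows that $H^*_h(V,F)$ injects into $H^*_h(\tilde V,F)$. The latter vanishes by Zariski descent and \eqref{eq:FR}, since the local rings of $\tilde V$ are aic valuation rings in which $t\neq0$.
\end{proof}

\begin{defn}
A \emph{complex of proper $S$-schemes} is a bounded complex $W_\bullet$ in the $\Q$-linear additive category freely generated by $\Prop_S$. If $S$ is smooth of pure dimension $d$, we put
\[
\CH_d(W_\bullet,n)=\Hom_{\DM(S)}(\fh(W_\bullet)[n],\Q).
\]
\end{defn}

For a single scheme $p\colon W\to S$, this is $\Hom(\Q_W[n],p^!\Q_S)$. By purity for $S$, it is the Borel--Moore group $H^{BM}_{2d+n}(W,\Q(d))$, that is, Bloch's higher Chow group with rational coefficients. The following is a relative version of \eqref{eq:FV}.

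\begin{thm}\label{thm:duality}
Let $S$ be smooth of pure dimension $d$, and $W_\bullet$ a complex of proper $S$-schemes. There is a natural isomorphism
\[
H_n\Tot R\Gamma_h(S\times\Delta^\bullet,\Q_h(W_\bullet))\cong\CH_d(W_\bullet,n).
\]
\end{thm}

\begin{proof}
For $K\in\D_h(S)$ and an $S$-scheme $T$, put
\[
\sA_K(T)=\Tot R\Gamma_h(T\times\Delta^\bullet,K),\qquad\sZ_K(T)=\RHom(\fh(K),\fh(T)).
\]
By (H1), $\sA_K$ is the $\A^1$-localization of $K$. The complex $\sZ_K$ is $\A^1$-invariant and satisfies $h$-descent. So the map $K\to\sZ_K$ given by the functor $\fh$ extends to a map $c_K\colon\sA_K\to\sZ_K$, natural in $K$. It suffices to show that $c_K(S)$ is a quasi-isomorphism when $K=\Q_h(W)$ with $p\colon W\to S$ proper. Write $\sC_W$ for the cone of $c_K$ in this case.

By proper base change, $\sZ_K(T)=\RHom_{\DM(T)}(p_{T*}\Q,\Q)$, and $c_K$ is induced by sending a section $s$ of $W_T\to T$ to $s^*$. So $\sC_W(T)$ depends only on $W_T\to T$, and not on the base $S$. Let $Z\subset S$ be closed. Then $\sC_{W_Z}\to\sC_W$ is a quasi-isomorphism on sections with support in $Z$. For $\sA$ this is Lemma \ref{lem:loc}, and for $\sZ$ it is the localization triangle of $p_*\Q$.

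By the coniveau spectral sequence, it is enough to show that the local cohomology of $\sC_W$ vanishes at each point $z\in S$. Let $Z$ be the closure of $z$. Passing to a Nisnevich neighbourhood of $z$, we may assume that there is a smooth retraction $r\colon S\to Z$. The schemes $W$ and $W'=W_Z\times_{Z,r}S$ have the same restriction to $Z$, so we may replace $W$ by $W'$. By continuity, the local cohomology of $\sC_{W'}$ at $z$ is computed from the complexes $\sC_{W_z}(T)$, where $T$ is open in the generic fibre of $r$. Here $T$ is smooth and $W_z$ is proper over the field $k(z)$. So $\sC_{W_z}(T)$ is the cone of
\[
\RHom_{\DMe(k(z))}(M(T),M(W_z))\to\RHom_{\DM(k(z))}(\fh(W_z),\fh(T)),
\]
which is zero by (H4).
\end{proof}

\section{The morphisms of logarithmic motives}

Let $X\in\SmlSm$ have pure dimension $d$, and let $Y$ be a smooth scheme with a compactification $\ol Y$. Put $S'=\ul X\times\ol Y$. For $W\in\Prop_{S'}$, let $\partial W$ be the preimage of $\ol Y\setminus Y$.

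\begin{defn}
The objects of $\sI(X,Y)$ are the pairs $(W_\bullet,\gamma)$, where $W_\bullet$ is a complex of proper $S'$-schemes and
\[
\gamma\in H^0(W_\bullet,\partial W_\bullet)_0=\Hom_{\D_h(k)}\bigl(\Q_h(W_\bullet)/\Q_h(\partial W_\bullet),\Q\bigr).
\]
A morphism $(W_\bullet,\gamma)\to(W'_\bullet,\gamma')$ is a homotopy class of chain maps $a\colon W_\bullet\to W'_\bullet$ with $a^*\gamma'=\gamma$.
\end{defn}

\begin{thm}\label{thm:main}
The category $\sI(X,Y)$ is filtered, and there is a canonical isomorphism
\[
\Hom_{\lDM(k)}(M(X)[n],M(Y))\cong\colim_{(W_\bullet,\gamma)\in\sI(X,Y)}\CH_d(W_\bullet\times_{\ul X}X^\circ,n).
\]
\end{thm}

\begin{proof}
Let $K=\Q_h(\ul X\times Y)\in\D_h(S')$ and $B=\iota^*K$. If $i$ is the closed complement of $\ul X\times Y$ in $S'$, there is a distinguished triangle $K\to\Q\to Ri_*\Q$, as one checks on aic valuation rings. Hence
\[
\Hom(W_\bullet,B)=H^0(W_\bullet,\partial W_\bullet)_0
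\]
in $\D(\PSh(\Prop_{S'}))$. So $\sI(X,Y)$ is the category of finite complexes of representable presheaves with a map to $B$. A cellular resolution of $B$ is the filtered union of its finite cellular subcomplexes $B_\alpha$, and $\Hom(W_\bullet,B)=\colim_\alpha\Hom(W_\bullet,B_\alpha)$. It follows that $\sI(X,Y)$ is filtered and that the $B_\alpha$ are cofinal in it.

Let $q\colon S'\to\ul X$ be the projection. Let $P$ run over the compactifications of $X^\circ\times\Delta^\bullet$ over $\ul X$, among which the log compactifications are cofinal. Then
\begin{align*}
\RHom(M(X),M(Y))&\simeq\Tot\colim_PR\Gamma_h(P,q_\sharp K)&&\text{(Theorem \ref{thm:suslin})}\\
&\simeq\Tot\colim_PR\Gamma_h(P,q_\sharp\iota_!B)&&\text{(Proposition \ref{prop:approx})}\\
&\simeq\colim_\alpha\Tot\colim_PR\Gamma_h(P,q_\sharp\iota_!B_\alpha)&&\text{(H1)}\\
&\simeq\colim_\alpha\Tot R\Gamma_h(X^\circ\times\Delta^\bullet,q_\sharp\iota_!B_\alpha)&&\text{(Proposition \ref{prop:boundary})}.
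\end{align*}
In the last step we used that $q_\sharp\iota_!B_\alpha$ is given by a complex of proper $\ul X$-schemes. Theorem \ref{thm:duality}, applied over $X^\circ$, computes the homology of the last line.
\end{proof}

\subsection{Comparison with birational motives}

From now on $X=\Spec k$, so that $S'=\ol Y$. We keep the complex $B$ from the proof above. Its cohomology on $P\in\Prop_{\ol Y}$ is $H^*_c(P\times_{\ol Y}Y)_0$. For $y\in\ol Y$, let $\sB_y\in\D_h(k(y))$ be the pullback of $\iota_!B$.

\begin{thm}\label{thm:niveau}
\begin{enumerate}
\item[(i)] Let $y\in Y$, and let $U$ be smooth and connected over $k(y)$. Let $\mathcal U$ be any smooth $k$-variety, proper over $Y$, whose generic point is $Y$-isomorphic to that of $U$. Then $H^i_h(U,\sB_y)\cong H^i_c(\mathcal U)_0$.
\item[(ii)] The complex $\sB_y$ is $\A^1$-local and is a birational motive in $\DMe(k(y))$.
\item[(iii)] There is a spectral sequence, concentrated in $0\le p\le\dim Y$,
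\[
E^1_{p,q}=\bigoplus_{y\in Y_{(p)}}H^{p-q}(k(y),\sB_y(p))\Longrightarrow H^{\log}_{p+q}(Y).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The groups $H^i_c(-)_0$ do not change on passing to a projective bundle, by (H1) and $h$-descent. By the blow-up sequence they are invariant under blow-ups of smooth varieties along smooth centres. Composites of these are cofinal among modifications, so the groups are invariant under all proper birational maps of smooth varieties.

Let $U'$ be a smooth $k$-variety over $\ol Y$. Propositions \ref{prop:boundary} and \ref{prop:approx} give $R\Gamma_h(U',\iota_!B)\simeq\colim_PB(P)$, where $P$ runs over the smooth compactifications of $U'$ over $\ol Y$. We have just seen that all transition maps are quasi-isomorphisms. Letting $U'$ run over the models of $U$ gives (i), and shows that $\sB_y=0$ for $y\notin Y$. Since $\mathcal U\times\P^1$ is a model for $U\times\A^1$, and smooth schemes generate $\D_h(k(y))$, we get (ii).

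For (iii), let $\omega$ be the dualizing motive of $\ol Y$. By adjunction,
\begin{equation}\label{eq:omega}
\CH_0(W_\bullet,n)=\Hom_{\DM(\ol Y)}(\fh(W_\bullet)[n],\omega).
\end{equation}
The filtration by dimension of support on $\ol Y$ gives a spectral sequence, natural in $W_\bullet$, which converges to these groups. The contribution of $y\in\ol Y_{(p)}$ to $E^1_{p,q}$ is
\[
\Hom_{\DM(k(y))}(\fh(W_{\bullet,y})[p+q],\Q(p)[2p])=H^{p-q}(k(y),M(W_{\bullet,y})(p)).
\]
Take the colimit over the $B_\alpha$ and apply Theorem \ref{thm:main}.
\end{proof}

\begin{example}
Let $Y$ be a smooth connected affine curve with generic point $\eta$, for instance the affine line. The sheaf $\sO$ is a log motive \cite[\S9]{BPO}, and traces of functions detect zero-cycles. So $Z_0(Y)_\Q$ injects into $H_0^{\log}(Y)$, and the spectral sequence degenerates. We get an exact sequence
\[
0\to Z_0(Y)_\Q\to H_0^{\log}(Y)\to H^2(k(Y),\sB_\eta(1))\to0,
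\]
and isomorphisms $H_n^{\log}(Y)\cong H^{2-n}(k(Y),\sB_\eta(1))$ for $n\neq0$.
\end{example}

\subsection{Integral coefficients}\label{ssec:integral}

Nothing is lost by working rationally. The following is a Nisnevich variant of the rigidity theorems of \cite{BCKS} and \cite{Chen}, and we include a proof for completeness.

\begin{prop}\label{prop:integral}
For $X$ and $Y$ smooth, the following square is homotopy cartesian:
\[
\begin{array}{ccc}
\RHom_{\lDM(k,\Z)}(M(X),M(Y))&\longrightarrow&\RHom_{\lDM(k,\Q)}(M(X),M(Y))\\
\downarrow&&\downarrow\\
\RHom_{\DMe(k,\Z)}(M(X),M(Y))&\longrightarrow&\RHom_{\DMe(k,\Q)}(M(X),M(Y)).
\end{array}
\]
\end{prop}

\begin{proof}
The right column is the rationalization of the left one, so we must show that the left fibre has uniquely divisible homology. By \cite[Thm.~8.2.16]{BPO}, $\DMe(k,\Z)$ is the quotient of $\lDM(k,\Z)$ by the localizing tensor ideal generated by the reduced motive $N$ of $\A^1$. It suffices to prove $N\otimes\Z/\ell=0$ for each prime $\ell$. If this fails, then by (L3), which holds integrally, $N\otimes\Z/\ell$ has a lowest nonzero homology sheaf $F$. This sheaf is strictly $\bcube$-invariant and killed by $\ell$, and $\RHom(N,F)\neq0$. We show on the contrary that $R\Gamma(\A^1,F)=F(k)$.

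Let $L$ be $k$ or $k(t)$. Identify $\bcube_L$ with $(\P^1_L,1)$, and let $H$ be its henselization at $1$, with generic point $\eta$. Mayer--Vietoris and strict invariance give $H^i(\P^1_L\setminus1,F)=0$ for $i>0$, and an exact sequence
\[
0\to F(L)\to F(\P^1_L\setminus1)\oplus F(H)\to F(\eta)\to0.
\]
Let $s\in F(\P^1_L\setminus1)$, and let $\pi$ be the $\ell$-th power map of $\P^1_L$. Choose $s'\in F(\P^1_L\setminus1)$ with the same image as $\pi^*s$ in $F(\eta)/F(H)$. The map $\pi$ is \'etale over $1$ and induces an automorphism of $H$, and $s'$ is regular at the other points of $\pi^{-1}(1)$. So $\pi_*s'$ and $s$ have the same image in $F(\eta)/F(H)$, and $s-\pi_*s'$ is constant. The values of $\pi_*s'$ at $0$ and $\infty$ are $\ell s'(0)=0$ and $\ell s'(\infty)=0$. Hence $s(0)=s(\infty)$.

After an affine change of coordinates, this says that a section on $\A^1_L$ takes the same value at all $L$-points. Applied to the points $0$ and $t$, it shows that every $s\in F(\A^1_k)$ is generically constant. Restriction of sections of $F$ to dense opens is injective \cite[Thm.~5.10]{BM}, so $s$ is constant.
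\end{proof}

\section{Application to affine varieties}

We now show that for affine $Y$ many cycles survive in the colimit of Theorem \ref{thm:main}.

\begin{thm}\label{thm:affine}
Let $Y$ be smooth and affine, and let $V\subset Y$ be an integral closed subscheme of dimension $m$. Assume that $H^m_c(\tilde V)_0\neq0$ for a resolution of singularities $\tilde V\to V$. Then for every $n$ there is an injection
\[
H^{m-n}(k(V),\Q(m))\hookrightarrow H_n^{\log}(Y).
\]
\end{thm}

Over $\CC$ we use the Hodge realization from constructible motives to the derived category of mixed Hodge modules \cite{Sai}. It commutes with the six operations \cite{Tub}. The link with motives is the following standard fact.

\begin{lemma}\label{lem:weightzero}
Let $N$ lie in the triangulated subcategory of $\DM(k)$ generated by the objects $\fh(T)$, and put $\Gamma_L(N)=\Hom(\Q,N_L)$ for an extension $L/k$.
\begin{enumerate}
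\item[(i)] $\Gamma_k(N)=\Gamma_{\ol k}(N)^{\Gal(\ol k/k)}$, and $\Gamma_{\ol k}(N)=\Gamma_L(N)$ for $L\supset\ol k$ algebraically closed.
\item[(ii)] If $k=\CC$, the realization identifies $\Gamma_\CC(N)$ with $W_0H^0(N)$.
\end{enumerate}
Moreover $\Hom_{\D_h(k)}(K,\Q)=\Gamma_k(\fh(K))$ for every finite complex $K$ of sheaves $\Q_h(T)$.
\end{lemma}

\begin{proof}
Each statement compares two cohomological functors by a natural map. By resolution of singularities it suffices to check it on the shifts $\fh(T)[i]$ with $T$ smooth. There both sides are the locally constant functions if $i=0$, and zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Let $U$ run over the dense opens of $V$ above which $\tilde V\to V$ is an isomorphism. The maps $H^m_c(U)_0\to H^m_c(\tilde V)_0$ are surjective by (H1), as $\dim(\tilde V\setminus U)<m$. These spaces are finite dimensional. So a nonzero class in $H^m_c(\tilde V)_0$ lifts to a compatible system of classes $\gamma_U\in H^m_c(U)_0$.

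Let $\ol V$ be the closure of $V$ in $\ol Y$. Let $K_U$ be the complex $\ol V\setminus U\to\ol V$, with $\ol V$ in homological degree $-m$. The pairs $(K_U,\gamma_U)$ form a direct system in $\sI(\Spec k,Y)$. In $\DM(\ol Y)$ we have $\fh(K_U)=u_!\Q[m]$, where $u\colon U\to\ol Y$ is the inclusion. By \eqref{eq:omega}, $\CH_0(K_U,n)=H^{m-n}(U,\Q(m))$. Theorem \ref{thm:main} therefore gives a map
\[
H^{m-n}(k(V),\Q(m))=\colim_U\CH_0(K_U,n)\to H_n^{\log}(Y).
\]

\begin{claim}\label{claim}
Let $a\colon(K_U,\gamma_U)\to(W_\bullet,\gamma)$ be a morphism. There is a dense open $U'\subset U$ such that $u'_!\Q[m]\to u_!\Q[m]$ factors through $a^*\colon\fh(W_\bullet)\to u_!\Q[m]$.
\end{claim}

Grant the claim, and suppose that $\xi\in\CH_0(K_U,n)$ maps to zero. As the colimit is filtered, $a_*\xi=0$ for some $a$. In terms of \eqref{eq:omega}, this says $\xi\circ a^*=0$. By the claim $\xi$ vanishes on $U'$, which proves injectivity.
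\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
We only use that $a^*\gamma$ has nonzero image in $H^m_c(\tilde V)_0$. All the data descend to a finitely generated subfield, so we may assume $k\subset\CC$. Choose $U'$ such that $u'^!\fh(W_\bullet)$ is dualizable. This is possible by continuity, since constructible motives over a field are dualizable. By adjunction, it suffices to prove that
\begin{equation}\label{eq:surj}
\Hom_{\DM(U')}(\Q,u'^!\fh(W_\bullet)[-m])\to\Hom_{\DM(U')}(\Q,\Q)
\end{equation}
is surjective. The direct image of $u'^!\fh(W_\bullet)$ in $\DM(k)$ is the cohomology of $W_\bullet$ with supports over $U'$, so Lemma \ref{lem:weightzero} applies to it. We may thus extend scalars to $\CC$ and check surjectivity on the weight zero parts of the realizations. The Galois group permutes the components of $\tilde V_\CC$ transitively, so the image of $a^*\gamma$ is nonzero on each. We treat one component at a time and keep the notation $V$.

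\smallskip
\noindent\textbf{Step 1: Artin vanishing.}
Let $\sK$ be the realization of $\fh(W_\bullet)$ restricted to $Y$, and let $b$ be the composite $\sK\to u_!\Q[m]\to IC_V$. By the decomposition theorem, the map from $u_!\Q[m]$ to the direct image of $\Q_{\tilde V}[m]$ factors through $IC_V$. By Lemma \ref{lem:weightzero}, the class of $\gamma$ in $H^0_c(Y,\sK)$ therefore has nonzero image in $H^0_c(Y,IC_V)$.

The map $b$ factors through ${}^p\tau^{\geq0}\sK$. Since $Y$ is affine, $R\Gamma_c(Y,-)$ is left exact for the perverse $t$-structure \cite[4.1.2]{BBD}. So $H^0_c(Y,{}^p\tau^{\geq0}\sK)=H^0_c(Y,\pH^0\sK)$, and $\pH^0(b)\neq0$. As $IC_V$ is simple, $\pH^0(b)$ is surjective.

\smallskip
\noindent\textbf{Step 2: weights.}
Remove $V\setminus U'$ from $Y$. Then $i\colon V=U'\to Y$ is a smooth closed subvariety and $IC_V=\Q_V[m]$. Let $j$ be the open complement. We claim that:
\begin{enumerate}
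\item[(1)] the cohomology of the stalks of $i^!\sK$ has weights $\geq0$;
\item[(2)] the Hodge module $\Q_V[m]$ is not a subquotient of any $\pH^r(j_*j^*\sK)$.
\end{enumerate}
Both properties are stable under shifts and cones. By Chow's lemma, resolution and $h$-descent, we may check them for $\sK=p_*\Q_W$, where $W$ is smooth and connected, $p$ is projective, and $p^{-1}V$ is either $W$ or a strict normal crossing divisor.

In the first case $j^*\sK=0$ and $i^!\sK=p_*\Q_W$, so both properties are clear. In the second case, let $D_I$ be the intersections of the components of the divisor, for $I\ne\emptyset$. Then $i^!\sK$ is an iterated extension of shifts of the objects $p_*\Q_{D_I}(-|I|)$, whose stalks have weights $\geq2$. This proves (1). It also shows that no shift of $\Q_V$ is a direct summand of $p_*\Q_{D_I}(-|I|)$. Nor is it a summand of $p_*\Q_W$, as one sees by applying $i^!$. By the decomposition theorem, all these complexes are sums of shifted simple Hodge modules. So $\Q_V[m]$ is not a subquotient of their perverse cohomology. The triangle $i_*i^!\sK\to\sK\to j_*j^*\sK$ now gives (2).

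\smallskip
\noindent\textbf{Step 3: conclusion.}
Return to the original $\sK$, and put $\sL=i^!\sK[-m]$. By Step 1, property (2) and the same triangle, $\pH^0(i^!\sK)\to\Q_V[m]$ is surjective. By the choice of $U'$ and property (1), the cohomology sheaves $\sH^r\sL$ are admissible variations of mixed Hodge structure of weights $\geq0$. So we have a surjection $\sH^0\sL\to\Q$. The group $H^s(V,\sH^r\sL)$ has weights $\geq s$, and hence
\[
W_0H^0(V,\sL)=H^0(V,W_0\sH^0\sL).
\]
The map $W_0\sH^0\sL\to\Q$ is surjective by strictness. It splits, because polarizable pure variations are semisimple. Thus $W_0H^0(V,\sL)\to H^0(V,\Q)$ is surjective, and so is \eqref{eq:surj}.
\end{proof}

\begin{cor}\label{cor:affinespace}
\begin{enumerate}
\item[(i)] If $F/k$ is finitely generated of transcendence degree $m$ and $N>m$, then $H^{m-n}(F,\Q(m))$ embeds in $H_n^{\log}(\A^N)$. In particular $H^j(k,\Q(m))$ embeds in $H^{\log}_{m-j}(\A^{m+1})$ for all $j$ and all $m\geq0$.
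\item[(ii)] $H_n^{\log}(\A^N)\neq0$ for $0\le n\le N-2$.
\item[(iii)] If $H_n^{\log}(\A^N)=0$ whenever $n\geq N-1\geq1$, then $H^j(k,\Q(m))=0$ for all $j\le0<m$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Choose a model $\tilde V$ of $F$ that is finite \'etale over a dense affine open $U_0\subset\G_m^m$. The dual complex of the boundary of $\G_m^m$ is an $(m-1)$-sphere, so $H^m_c(\G_m^m)_0=\Q$. The group $H^m_c(U_0)_0$ surjects onto it, and injects into $H^m_c(\tilde V)_0$ by (H3) applied to a Galois closure. So $H^m_c(\tilde V)_0\neq0$. Noether normalization and a primitive element give a finite birational map from $\tilde V$ onto a hypersurface $V\subset\A^{m+1}\subset\A^N$, and Theorem \ref{thm:affine} applies. For the last assertion, rational motivic cohomology injects under field extensions.

(ii) The case $n=0$ is clear. For $n\geq1$, put $m=n+1$ and $F=k(\sqrt{-1})(t_1,\dots,t_m)$. Then $H^1(F,\Q(m))$ contains $K_{2m-1}(\Q(\sqrt{-1}))_\Q$, which is nonzero by Borel's theorem \cite{Bor}. Apply (i).

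(iii) This follows from the last assertion of (i).
\end{proof}

\begin{remark}
The higher cohomology in Theorem \ref{thm:suslin} cannot be omitted. Let $X=\Spec k$ and let $Y$ be affine. A finite correspondence from a compactified simplex to $Y$ is constant. So replacing $R\Gamma$ by $H^0$ gives only the group $Z_0(Y)_\Q$ in degree zero, which is the wrong answer by Corollary \ref{cor:affinespace}(ii).
\end{remark}

\begin{thebibliography}{KMSY22}

\bibitem[BBD82]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Ber00]{Ber} V.~Berkovich, \emph{An analog of Tate's conjecture over local and finitely generated fields}, Int. Math. Res. Not. (2000), no.~13.

\bibitem[BhM21]{BhM} B.~Bhatt and A.~Mathew, \emph{The arc-topology}, Duke Math. J. \textbf{170} (2021).

\bibitem[BCKS17]{BCKS} F.~Binda, J.~Cao, W.~Kai and R.~Sugiyama, \emph{Torsion and divisibility for reciprocity sheaves and $0$-cycles with modulus}, J. Algebra \textbf{469} (2017).

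\bibitem[BM23]{BM} F.~Binda and A.~Merici, \emph{Connectivity and purity for logarithmic motives}, J. Inst. Math. Jussieu \textbf{22} (2023), arXiv:2012.08361.

\bibitem[BP{\O}22]{BPO} F.~Binda, D.~Park and P.~A.~{\O}stv{\ae}r, \emph{Triangulated categories of logarithmic motives over a field}, Ast\'erisque \textbf{433} (2022).

\bibitem[Bor74]{Bor} A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974).

\bibitem[Che26]{Chen} X.~Chen, \emph{Logarithmic Suslin rigidity and comparisons of logarithmic motives}, arXiv:2611.39983.

\bibitem[CD19]{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[FV00]{FV} E.~Friedlander and V.~Voevodsky, \emph{Bivariant cycle cohomology}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. \textbf{143}, 2000.

\bibitem[GK15]{GK} O.~Gabber and S.~Kelly, \emph{Points in algebraic geometry}, J. Pure Appl. Algebra \textbf{219} (2015).

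\bibitem[Ill02]{Ill} L.~Illusie, \emph{An overview of the work of K.~Fujiwara, K.~Kato, and C.~Nakayama on logarithmic \'etale cohomology}, Ast\'erisque \textbf{279} (2002).

\bibitem[KMSY22]{KMSY} B.~Kahn, H.~Miyazaki, S.~Saito and T.~Yamazaki, \emph{Motives with modulus, III: The categories of motives}, Ann. K-Theory \textbf{7} (2022).

\bibitem[KS17]{KS} B.~Kahn and R.~Sujatha, \emph{Birational motives, II: Triangulated birational motives}, Int. Math. Res. Not. (2017), no.~22.

\bibitem[MVW06]{MVW} C.~Mazza, V.~Voevodsky and C.~Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monogr. \textbf{2}, 2006.

\bibitem[Mer25]{Mer} A.~Merici, \emph{Some computations in the heart of the homotopy $t$-structure on logarithmic motives}, arXiv:2512.05051.

\bibitem[MV24]{MoV} S.~Molokov and V.~Vologodsky, \emph{On the weight zero motivic cohomology}, arXiv:2411.18274.

\bibitem[Par25]{Par1} D.~Park, \emph{Construction of logarithmic cohomology theories I}, arXiv:2503.01043.

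\bibitem[Par26]{Par2} D.~Park, \emph{Motivic spectra are logarithmic}, arXiv:2612.15717.

\bibitem[Pay13]{Pay} S.~Payne, \emph{Boundary complexes and weight filtrations}, Michigan Math. J. \textbf{62} (2013).

\bibitem[RG71]{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971).

\bibitem[Sai90]{Sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem[SV00]{SV} A.~Suslin and V.~Voevodsky, \emph{Relative cycles and Chow sheaves}, in: Ann. of Math. Stud. \textbf{143}, 2000.

\bibitem[Tem11]{Tem} M.~Temkin, \emph{Relative Riemann--Zariski spaces}, Israel J. Math. \textbf{185} (2011).

\bibitem[Tub23]{Tub} S.~Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, arXiv:2309.11999.

\bibitem[Vez17]{Vez} A.~Vezzani, \emph{The Berkovich realization for rigid analytic motives}, arXiv:1708.04284.

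\bibitem[Voe96]{Voe96} V.~Voevodsky, \emph{Homology of schemes}, Selecta Math. \textbf{2} (1996).

\bibitem[Voe00]{Voe00} V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in: Ann. of Math. Stud. \textbf{143}, 2000.

\bibitem[Voe10]{Voe10} V.~Voevodsky, \emph{Cancellation theorem}, Doc. Math., Extra Vol. Suslin (2010).

\end{thebibliography}

\end{document}
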